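# Gibbs, Boltzmann and grand-canonical temperatures of trapped Fermi gases, from three atoms to the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the Gibbs ($T_G$), Boltzmann ($T_B$) and grand-canonical ($T_{GC}$) temperatures of $N$ noninteracting trapped fermions. For a one-dimensional harmonic trap we derive their differences in closed form, with errors that are uniform in $N$. This proves that $T_{GC}<T_G<T_B$ for every $N\ge3$ above an excitation energy that does not depend on $N$. The Gibbs temperature stays within a bounded distance of $T_{GC}$, while $T_B$ separates from both at excitation energies of order $N^2\hbar\omega$. We prove the same ordering for large gases with a power-law density of states, in any dimension. We also show that, at high energy, a least-squares fit to the one-dimensional density profile gives a temperature closer to $T_B$ than to $T_G$.

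## I. Introduction

Dunkel and Hilbert [1] have argued that the entropy of an isolated system should be the Gibbs entropy $S_G=\ln W$, where $W$ counts all states up to the energy $E$. The usual Boltzmann entropy $S_B=\ln\Omega$ counts only the states at that energy. (We set $k_{\rm B}=1$.) One way to compare the two is to ask which temperature is closer to that of a grand-canonical system with the same mean energy and particle number. For bounded spectra, Buonsante, Franzosi and Smerzi [2] found that this test favors $T_B$.

Higginbotham and Sheehy (HS) [3] applied the test to fermions in a one-dimensional (1D) harmonic trap. For a few small values of $N$ they found numerically that $T_{GC}\simeq T_G<T_B$, and they made three proposals:

1. The same behavior occurs at every $N$ for sufficiently large energy.
2. The two definitions agree only when the excitation energy is below about $N\hbar\omega$.
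3. A fit to the density profile measures $T_{GC}$, and so favors $T_G$.

In units $\hbar\omega=1$, and without the zero-point energy, the single-particle levels are $n=0,1,2,\dots$ and the excitation energy is the integer $\epsilon=E-N(N-1)/2$. We write $W(\epsilon)=\sum_{\epsilon'\le\epsilon}\Omega(\epsilon')$ and define

$$
\frac1{T_G}=\ln\frac{W(\epsilon)}{W(\epsilon-1)},\qquad
\frac1{T_B}=\frac12\ln\frac{\Omega(\epsilon+1)}{\Omega(\epsilon-1)} .\tag{1}
$$

Both are differences centered at $E$, the first being the jump of the staircase $S_G$ across that level. The grand-canonical temperature $T\equiv T_{GC}$ solves

$$
N=\sum_{n\ge0}\frac1{e^{(n-\mu)/T}+1},\qquad E=\sum_{n\ge0}\frac n{e^{(n-\mu)/T}+1}.\tag{2}
$$

Much is known about $\Omega$, which counts the partitions of $\epsilon$ into at most $N$ parts. At fixed $N$ it is a quasipolynomial [4]. For large $N$ and $\epsilon$ it was analyzed by Erdős and Lehner [5] and expanded asymptotically by Szekeres [6,7]. Its behavior for general Fermi gases goes back to Bethe [8], with finite-$N$ corrections given by Roccia and Leboeuf [9]. Schönhammer and Meden [10] compared the three ensembles for equidistant levels in the degenerate limit.

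One can extract $T_B$ from these works in their respective limits. To our knowledge, they do not establish the ordering of the three temperatures uniformly in $N$, or for general traps. Here we do both, and we settle the three proposals of HS.

## II. Main Results

Our results for the 1D trap involve the functions

$$
b(u)=\frac u{e^u-1},\qquad c(u)=\frac{u^2}{4\sinh^2(u/2)},\qquad I(u)=\int_0^uc(x)\,dx,
$$

$$
g(u)=\frac{1-b(u)}{2I(u)}+\frac{I(u)-uc(u)}{2I(u)^2}.\tag{3}
$$

Both terms of $g$ are positive, since $b$ and $c$ decrease from 1. Also $g(0^+)=1/4$ and, since $I(\infty)=\pi^2/3$, $g(\infty)=3/\pi^2$. Thus $g$ lies between two positive constants.

**Harmonic trap in 1D.** Let $u=N/T$. There is a constant $\epsilon_0$ such that, for all $N\ge3$ and all $\epsilon\ge\epsilon_0$,

$$
T_G=T+g(u)+O(T^{-1}),\tag{4}
$$

$$
\frac{T_G}{T_B}=1-\frac1{T\,I(u)}+O(T^{-2}),\tag{5}
$$

except that for $N=3,4$ the error in Eq. (5) is $O(T^{-1})$. *Neither $\epsilon_0$ nor the error constants depend on $N$*, and $T\ge\sqrt{6\epsilon}/\pi-O(1)$. Equation (5) is an explicit, discrete counterpart of the identity $T_G/T_B=1-dT_G/dE$ for smooth densities of states [1].

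Since $TI(u)\le\min(N,\pi^2T/3)$, we may choose $\epsilon_0$ so that

$$
T_{GC}<T_G<T_B\qquad\text{for all }N\ge3,\ \epsilon\ge\epsilon_0 .\tag{6}
$$

At fixed $N$ and large energy, $T_G-T_{GC}\to1/4$, whereas $T_B-T_G\sim T/(N-1)$. This proves the first proposal of HS, with a threshold for the ordering that is independent of $N$.

The second proposal does not hold. We will see that $\epsilon/N^2\simeq u^{-2}\int_0^ub$, so Eq. (5) gives

$$
T_B-T_G\asymp1+\epsilon/N^2,\tag{7}
$$

where $\asymp$ means that the ratio of the two sides lies between positive constants. Throughout $1\ll\epsilon\ll N^2$ the three temperatures are asymptotically equally spaced, with spacing $3/\pi^2$. The separation begins at $\epsilon\sim N^2$, where $T$ is of the order of the Fermi temperature.

The formulas can be checked by hand on the example of HS with $N=9$, $\epsilon=24$ and $T\simeq4.4$. They give $T_G\simeq4.65$ and $T_G/T_B\simeq0.876$. The exact counts $\Omega(23),\Omega(24),\Omega(25)=887,1076,1291$ and $W(24)=5584$ give $4.67$ and $0.877$. (Forward differences of these counts give the values $T_G\simeq4.8$ and $T_B\simeq5.5$ quoted by HS.)

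**General traps.** Suppose that the number of single-particle levels $e_k\ge0$ up to energy $e$ is

$$
\mathcal N(e)=Ae^\alpha+O(1+e^{\alpha-\gamma}),\qquad A>0,\quad 0<\gamma\le\alpha .\tag{8}
$$

This includes harmonic traps with arbitrary frequencies ($\alpha=d$, $\gamma=1$) and rectangular boxes ($\alpha=d/2$, $\gamma=1/2$) in $d$ dimensions. For such spectra $\Omega$ requires an energy resolution. We broaden each many-body level into a Gaussian of width $T^{1-\kappa}$, for any fixed $0<\kappa<\gamma$. With this width held fixed, we set $W=\int_{-\infty}^E\Omega$, $T_G=W/\Omega$ and $T_B=\Omega/\Omega'$.

Let $C_N=(\partial E/\partial T)_N$ be the grand-canonical heat capacity. As $N\to\infty$ with $\lambda=\mu/T$ bounded,

$$
\frac{T_G}T=1+\frac{\phi_\alpha(\lambda)+o(1)}{C_N},\qquad
\frac{T_B}T=1+\frac{1+\phi_\alpha(\lambda)+o(1)}{C_N}.\tag{9}
$$

The function $\phi_\alpha$ is given in Eq. (25), and we prove that it is *strictly positive for every $\alpha>0$ and every $\lambda$*. Hence $T_{GC}<T_G<T_B$ in all of these traps.

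**Fitted temperature.** Return to the 1D trap, and fit a grand-canonical density profile to the microcanonical one by least squares, with the temperature and chemical potential free. At fixed $N\ge3$ and $E\to\infty$,

$$
T_G\sim\frac EN,\qquad T_{\rm fit}\sim\frac E{N-\Delta_N},\qquad T_B\sim\frac E{N-1},\qquad
\frac{3N}{4N+5}<\Delta_N<\frac34 .\tag{10}
$$

In this limit $T_{\rm fit}$ is closer to $T_B$ than to $T_G$ for every $N\ge3$, contrary to the third proposal. For large $N$ it lies three quarters of the way from $T_G$ to $T_B$.

## III. System Hamiltonian and Temperature Calculations

The Hamiltonian is $H=\sum_nn\,c_n^\dagger c_n$. Subtracting $0,1,\dots,N-1$ from the ordered occupied levels turns an eigenstate into a partition of $\epsilon$ with at most $N$ parts. Therefore [4]

$$
Z(s)=\sum_\epsilon\Omega(\epsilon)e^{-s\epsilon}=\prod_{j=1}^N\frac1{1-e^{-js}},\qquad
U(s)=-\frac{Z'(s)}{Z(s)}=\sum_{j=1}^N\frac j{e^{js}-1},
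$$

and the generating function of $W$ is $Z(s)/(1-e^{-s})$.

We will compare all three temperatures with the canonical temperature $T_C=1/\beta$, defined by $U(\beta)=\epsilon$. Since $\epsilon=T_C\sum_jb(j\beta)\le\pi^2T_C^2/6$, large $\epsilon$ makes $\beta$ small for all $N$ at once. Define

$$
C=-\beta^2U'(\beta)=\sum_{j=1}^Nc(j\beta),\qquad \rho=\frac{d\ln C}{d\ln T_C},
$$

$$
v=N\beta,\qquad M=\min(N,\lfloor T_C\rfloor),\qquad\eta=M\beta .
$$

Then $\eta\le1$, $\eta\asymp\min(v,1)\asymp I(v)$ and $C\asymp M$. With $B(v)=\int_0^vb$, we have

$$
\begin{aligned}
C&=T_CI(v)+O(\eta^2),\\
\rho C&=T_C[I(v)-vc(v)]+O(\eta^2),\\
\epsilon&=T_C^2B(v)-\tfrac12T_C[1-b(v)]+O(\eta).
\end{aligned}\tag{11}
$$

The first two lines are Riemann sums, with errors bounded by the total variation of $c(x)$ and of $xc'(x)$ on $[0,v]$. The third is the trapezoidal rule, with error at most $\frac18\int_0^v|b''|$.

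Our main task is to establish

$$
T_G=T_C\Big(1+\frac\rho{2C}\Big)+O(\beta),\qquad
\frac{T_G}{T_B}=1-\frac1C+O(\beta^2),\tag{12}
$$

where the last error is $O(\beta)$ for $N=3,4$. We will use the fact that $1/T_G=-\ln(1-\Omega/W)$, so that

$$
T_G=W/\Omega-\tfrac12+O(\Omega/W).\tag{13}
$$

We treat $N<N_0$ and $N\ge N_0$ separately, where $N_0\ge80$ is a sufficiently large absolute constant.

### A. Few particles

There are finitely many $N<N_0$, so the constants here may depend on $N$. Put $X=\epsilon+N(N+1)/4$. By partial fractions, $\Omega(\epsilon)$ is the sum of the residues of

$$
Z(s)e^{\epsilon s}=e^{Xs}\prod_{j=1}^N\frac1{2\sinh(js/2)}
$$

over one period of the imaginary axis. For $W-\Omega/2$ there is an extra factor $\frac12\coth(s/2)$. The product has definite parity in $s$, so the pole at $s=0$ contributes only alternate powers of $X$. Every other pole has order at most $\lfloor N/2\rfloor$. With $\nu=\min(3,\lceil N/2\rceil)$ and a constant $A_N$, this gives

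$$
\Omega=\frac{X^{N-1}}{N!\,(N-1)!}\Big[1+\frac{A_N}{X^2}+O(X^{-\nu})\Big],\qquad
W-\frac\Omega2=\frac{X^N}{N!^2}\big[1+O(X^{-2})\big].
$$

For $N\ge3$ it follows that $T_G=X/N+O(X^{-1})$ and $1/T_B=(N-1)/X+O(X^{-\nu})$. Expanding $U(\beta)$ gives $T_C=X/N+O(X^{-1})$, $C=N+O(\beta^2)$ and $\rho=O(\beta^2)$. This proves Eq. (12) for $N<N_0$.

### B. Many particles

Now let $N\ge N_0$, and take $\epsilon$ large enough that $M\ge N_0$. We use the Darwin–Fowler contour [11], writing $s=\beta\zeta$ with $\zeta=1+iy$ and $|y|\le\pi/\beta$. Define

$$
\chi(y)=\frac{Z(s)e^{\epsilon s}}{Z(\beta)e^{\epsilon\beta}},\qquad
|\chi(y)|=\prod_{j=1}^N\Big[1+\frac{\sin^2(j\beta y/2)}{\sinh^2(j\beta/2)}\Big]^{-1/2}.
$$

Up to a common factor, $\Omega(\epsilon)$, $\Omega(\epsilon\pm1)$ and $W(\epsilon)$ are the integrals of $\chi$ against $1$, $e^{\pm s}$ and $1/(1-e^{-s})$.

To bound $\chi$ we keep only the factors with $j\le M$, for which $\sinh(j\beta/2)\le2j\beta/\pi$. If $|y|\le\pi/\eta$, then $|\sin(j\beta y/2)|\ge j\beta|y|/\pi$, so

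$$
|\chi(y)|\le(1+y^2/4)^{-M/2}.\tag{14}
$$

If $\pi/\eta\le|y|\le\pi/\beta$, then $\sum_{j\le M}\cos(j\beta y)\le1/|2\sin(\beta y/2)|\le M/2$, and hence $\sum_{j\le M}\sin^2(j\beta y/2)\ge M/4$. Using $\ln(1+x/\eta^2)\ge x\ln(1+\eta^{-2})$ for $0\le x\le1$, we find

$$
|\chi(y)|\le(1+\eta^{-2})^{-M/8}\le(M\beta)^{20}\,2^{10-M/8}=O(\beta^{20}).\tag{15}
$$

We may therefore restrict all integrals to $|y|\le\pi/\eta$ and neglect boundary terms there. On this interval, write $\langle F\rangle=\int F\chi\,dy/\int\chi\,dy$.

An expansion in $1/M$ alone cannot give Eq. (12), because $M$ can stay bounded as $\beta\to0$. We instead separate from $U$ the part that is linear in the complex temperature $1/s$, defining $D$ by

$$
\beta[U(s)-\epsilon]=C\,[\zeta^{-1}-1+D(y)].\tag{16}
$$

The definitions of $C$ and $\rho$ give $D(0)=D'(0)=0$ and $D''(0)=-\rho$. We claim that

$$
D^{(k)}(y)=O(\eta^2)\qquad\text{for }k=2,3,4\text{ and }|y|\le\pi/\eta .\tag{17}
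$$

To verify this, first suppose that $N\le T_C$, so that $\eta=N\beta$. The function $h(x)=(e^x-1)^{-1}-x^{-1}+\frac12$ is analytic for $|x|<2\pi$, and

$$
\beta U(s)=\frac N\zeta-\frac{\beta N(N+1)}4+\sum_{j=1}^Nj\beta\,h(j\beta\zeta).
$$

Since $|j\beta\zeta|\le\sqrt{1+\pi^2}$, the $y$-derivatives of the last sum are $O(N\eta^2)$. Also $C=N+O(N\eta^2)$, and Eq. (17) follows.

If instead $N>T_C$, then $\eta\ge1/2$. Because $U$ is a series in $e^{-s}$ with positive coefficients, $|U^{(k)}(s)|\le|U^{(k)}(\beta)|=O(\beta^{-k-2})$. The $y$-derivatives of $\beta U$ are thus $O(1/\beta)=O(C)$, which again gives Eq. (17).

Equation (16) is equivalent to

$$
\chi'=-iC\,[\zeta^{-1}-1+D]\,\chi .\tag{18}
$$

For $|y|\le M^{-1/3}$ this yields

$$
\chi=e^{-Cy^2/2}\Big[1+\tfrac i6C(2+\rho)y^3+O(My^4+M^2y^6)\Big].
$$

By Eq. (14), larger $|y|$ contribute less than any power of $1/M$. Hence $\int\chi\,dy=\sqrt{2\pi/C}\,[1+O(1/M)]$, and we choose $N_0$ so that the correction is small. In the same way,

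$$
\langle y^2\rangle=\frac1C+O(M^{-2}),\qquad\langle y^3\rangle=O(M^{-2}),\qquad
\frac{\int|y|^k|\chi|\,dy}{\int\chi\,dy}=O(M^{-k/2})\quad(0\le k\le5).
$$

We now expand $D$ through third order, bound the coefficients and the remainder by Eq. (17), and use $\eta^2/M^2=\beta^2$. The result is

$$
\langle D\rangle=-\frac\rho{2C}+O(\beta^2),\qquad\langle\zeta D\rangle=-\frac\rho{2C}+O(\beta^2).\tag{19}
$$

The integrals of $\chi'$ and $(\zeta\chi)'$ are boundary terms, which are negligible by Eq. (15). Equation (18) therefore gives

$$
\langle\zeta^{-1}\rangle=1-\langle D\rangle+O(\beta^{10}),\qquad
\langle\zeta\rangle=1-\frac1C+\langle\zeta D\rangle+O(\beta^{10}).\tag{20}
$$

Finally, $|s|<1$ on our interval, so $(1-e^{-s})^{-1}=s^{-1}+\frac12+O(|s|)$ and $e^{\pm s}=1\pm s+s^2/2+O(|s|^3)$. Equations (1) and (13) become

$$
T_G=\langle s^{-1}\rangle+O(\beta),\qquad 1/T_B=\langle s\rangle+O(\beta^3).\tag{21}
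$$

Combining Eqs. (19)–(21), and noting that $\rho/C^2=O(\beta^2)$, proves Eq. (12).

### C. Grand-canonical temperature

Consider Eqs. (2) at a large trial temperature $\theta$, with $\mu$ fixed by $N$. Call the resulting excitation energy $\epsilon_{GC}(\theta)$. The occupation of level $n$ is $F((n+\frac12)/\theta)$, where $F(x)=1/(e^{x-a}+1)$ and $a=(\mu+\frac12)/\theta$. Set $\ell=\int_0^\infty F\,dx=\ln(1+e^a)$. Differentiating with respect to $\ell$ verifies that

$$
\int_0^\infty xF\,dx=\tfrac12\ell^2+B(\ell).
$$

The midpoint rule replaces $\sum_n\varphi((n+\frac12)/\theta)$ by $\theta\int_0^\infty\varphi$, with error at most $(8\theta)^{-1}\int_0^\infty|\varphi''|$. We apply it to $\varphi=F$ and to $\varphi=(x-\ell)F$. Since $|F'|,|F''|\le e^{-|x-a|}$, in both cases $\int_0^\infty|\varphi''|=O(\ell_*)$, where $\ell_*=\min(\ell,1)$. We obtain

$$
N=\theta\ell+O(\ell_*/\theta),\qquad
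\epsilon_{GC}=\theta^2B(\ell)-\tfrac12(N-\theta\ell)^2+O(\ell_*).
$$

Eliminating $\ell$ gives

$$
\epsilon_{GC}(\theta)=\theta^2B(N/\theta)+O\big(\min(N/\theta,1)\big).\tag{22}
$$

Its leading term is the implicit equation that appears in the formula of Szekeres [6,7].

Since $2B(u)-ub(u)=I(u)$, the function $\theta^2B(N/\theta)$ has first derivative $\theta I$ and second derivative $I-uc$, both evaluated at $u=N/\theta$. Take

$$
\theta_\pm=T_C-\frac{1-b(v)}{2I(v)}\pm K\beta .
$$

Taylor's theorem and the last line of Eq. (11) give $\epsilon_{GC}(\theta_\pm)-\epsilon=\pm KI(v)+O(\eta)$. The error is independent of $K$ as long as $K\beta\le1$, so for a large constant $K$ the two differences have opposite signs.

The function $\epsilon_{GC}$ is strictly increasing, because the covariance matrix of particle number and energy is positive definite. Thus $\theta_-<T<\theta_+$, that is,

$$
T=T_C-\frac{1-b(v)}{2I(v)}+O(\beta).\tag{23}
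$$

By Eq. (11), $T_C\rho/2C=[I(v)-vc(v)]/2I(v)^2+O(\beta)$. Equations (12) and (23) then give $T_G=T+g(v)+O(\beta)$. Since $v/u=1+O(\beta)$ and $ug'(u)$ is bounded, this is Eq. (4). Similarly, $\partial_\theta[\theta I(N/\theta)]=O(\eta^2)$ between $T$ and $T_C$, so $C=TI(u)+O(\eta^2)$, which gives Eq. (5).

## IV. Universal Ordering in Power-Law Traps

We now derive Eq. (9). Let $x_k=e_k/T$ and $f_k=1/(e^{x_k-\lambda}+1)$. Then $f_k(1-f_k)=w(x_k)$, where $w(x)=1/[4\cosh^2((x-\lambda)/2)]$. For smooth, exponentially decaying $\varphi$, Eq. (8) and an integration by parts give

$$
\sum_k\varphi(x_k)=A\alpha T^\alpha\Big[\int_0^\infty x^{\alpha-1}\varphi\,dx+O\Big(T^{-\gamma}\!\int_0^\infty(1+x^{\alpha-\gamma})|\varphi'|\,dx\Big)\Big].\tag{24}
$$

In particular, $N\asymp T^\alpha$. Let $\Sigma_{ab}$ and $\Gamma_{abc}$ be the second and third grand-canonical cumulants of $(\hat N,H/T)$. They are $O(N)$, and $\Sigma/N$ is uniformly positive definite. The number variance is $V=\Sigma_{11}$, and $C_N=\det\Sigma/V=1/(\Sigma^{-1})_{22}$.

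We project onto particle number $N$ with an angle $\vartheta\in[-\pi,\pi]$ and invert the Laplace transform along $s=(1+iy)/T$, with $y$ real. With $\sigma=T^{-\kappa}$ and $\psi_k=\vartheta+yx_k$, the weight is

$$
\chi(\vartheta,y)=e^{\sigma^2(iy-y^2/2)}\prod_k\big(1-f_k+f_ke^{-i\psi_k}\big)e^{if_k\psi_k},
$$

where the first factor comes from the broadening. In terms of averages with this weight, we have exactly

$$
T_G/T=\langle(1+iy)^{-1}\rangle,\qquad T/T_B=\langle1+iy\rangle .
$$

The weight obeys $|\chi|\le e^{-Q-\sigma^2y^2/2}$, with $Q=\sum_kw(x_k)(1-\cos\psi_k)$. Write $\xi=(\vartheta,y)$. Near the origin, $Q=\frac12\xi\cdot\Sigma\xi+O(N|\xi|^4)$.

Outside any neighborhood of the origin, the integral $\int_0^\infty x^{\alpha-1}w(x)[1-\cos(\vartheta+yx)]\,dx$ has a positive lower bound, by continuity and the Riemann–Lebesgue lemma. The corresponding error inside the brackets of Eq. (24) is $O((1+|y|)T^{-\gamma})$. Hence, for a small constant $c_0>0$,

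$$
Q\ge c_0N\min(1,|\xi|^2)\qquad\text{for }|y|\le c_0T^\gamma .
$$

For larger $|y|$ the Gaussian factor suppresses the integrand, since $\kappa<\gamma$. The whole region $|\xi|>N^{-1/3}$ therefore contributes less than any power of $1/N$. In the remaining region, with repeated indices summed,

$$
\chi=e^{-\xi\cdot\Sigma\xi/2}\Big[1+i\sigma^2y+\tfrac i6\Gamma_{abc}\xi_a\xi_b\xi_c+O\big(|\xi|^2+N|\xi|^4+N^2|\xi|^6\big)\Big].
$$

Since $\sigma\to0$, Gaussian integration gives

$$
\langle y^2\rangle=\frac1{C_N}+o(N^{-1}),\qquad
\langle iy\rangle=-\tfrac12(\Sigma^{-1})_{2a}\Gamma_{abc}(\Sigma^{-1})_{bc}+o(N^{-1}).
$$

Terms bounded by $|y|^3$ contribute $O(N^{-3/2})$.

The tensors $\Sigma$ and $\Gamma$ are the derivatives of the means and of the covariances with respect to the conjugate fields. By the chain rule, the contraction $(\Sigma^{-1})_{2a}\Gamma_{abc}(\Sigma^{-1})_{bc}$ equals $T\,\partial_E\ln(T^2VC_N)$ at fixed $N$, where $T^2VC_N$ is the determinant of the covariance matrix of $(\hat N,H)$. Thus

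$$
\langle iy\rangle=-\frac{1+\phi}{C_N}+o(N^{-1}),\qquad
\phi=\frac12\Big(\frac{\partial\ln(VC_N)}{\partial\ln T}\Big)_N .
$$

Expanding $(1+iy)^{-1}=1-iy-y^2+O(|y|^3)$ now gives Eq. (9) with $\phi$ in place of $\phi_\alpha$.

The quantity $\phi$ is a rational function of $\Sigma$ and $\Gamma$, homogeneous of degree zero. By Eq. (24), it differs by $o(1)$ from its value $\phi_\alpha$ for the continuous density of states $A\alpha e^{\alpha-1}$. To compute that value, let $m_k(\lambda)=\int_0^\infty x^{\alpha-1+k}w\,dx$. Then

$$
N=AT^\alpha m_1,\qquad VC_N=\alpha^2N^2\Big(\frac{m_0m_2}{m_1^2}-1\Big).
$$

Since $m_1'=\alpha m_0$, we have $d\lambda/d\ln T=-m_1/m_0$ at fixed $N$. Therefore

$$
\phi_\alpha(\lambda)=-\frac{m_1}{2m_0}\,\frac d{d\lambda}\ln\Big(\frac{m_0m_2}{m_1^2}-1\Big).\tag{25}
$$

To find its sign we use a standard crossing argument [12]. Let $R$ be a function on $(0,\infty)$ for which $\{R>0\}$ is an interval of positive length. Then, for any positive weight $p$ for which the integrals converge,

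$$
\int Rp\,dx=\int xRp\,dx=0\quad\Longrightarrow\quad\int x^2Rp\,dx<0 .\tag{26}
$$

Indeed, let $x_1<x_2$ be the endpoints of the interval. If $x_2$ were infinite, $(x-x_1)Rp$ would have a positive integral, contrary to the hypothesis. So $x_2$ is finite, and $\int x^2Rp=\int(x-x_1)(x-x_2)Rp<0$.

Take $p=x^{\alpha-1}w$ and $t(x)=\tanh((x-\lambda)/2)$, so that $\partial_\lambda w=-\partial_xw=tw$. With $a_k=m_k'/m_k$, we have

$$
\int x^ktp\,dx=a_km_k,\qquad\int x^{k+1}tp\,dx=(\alpha+k)m_k .
$$

The number $q=a_1-a_0$ is positive, because $t$ is increasing and so has positive covariance with $x$. The function $R=(1-qx)t(x)-a_0+q\alpha$ satisfies

$$
\int x^kRp\,dx=(a_k-a_0-kq)\,m_k ,
$$

which vanishes for $k=0,1$.

The product $(1-qx)t(x)$ is unimodal. Between its zeros $\lambda$ and $1/q$ it equals $|1-qx|\,|t(x)|$, a product of positive concave functions, and so it is log-concave. Outside that interval it is negative, with a modulus that grows with the distance from the interval. Hence $\{R>0\}$ is an interval, and Eq. (26) gives $a_2-2a_1+a_0<0$. This says that $m_0m_2/m_1^2$ has a negative derivative, so $\phi_\alpha>0$.

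## V. Temperature from the Density Profile

We return to the 1D trap, with lengths in oscillator units. Let $n(x)$ be the microcanonical density, and let $n_{GC}(x)$ be the grand-canonical density at temperature $T'$ and mean particle number $N'$. We define $T_{\rm fit}$ by minimizing $\int(n-n_{GC})^2dx$ over $T'/T$ and $N'/N$ in $[1/K,K]$, where $K$ is any sufficiently large constant. We fix $N\ge3$, let $E\to\infty$, and write $\tilde x=x/\sqrt{2E}$.

Label the occupied levels $n_i$ in random order. The Pauli principle excludes only a fraction $O(1/E)$ of the $N$-tuples with sum $E$, so $(n_i/E)$ becomes uniform on the simplex. In the $n$th oscillator state, $x/\sqrt{2n}$ converges in distribution to the cosine of a uniform angle. Thus $\tilde x$ converges in distribution to one coordinate of a uniform point on the sphere $S^{2N-1}$, whose density is

$$
P(\tilde x)\propto(1-\tilde x^2)^{N-3/2},\qquad|\tilde x|<1 .
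$$

The trial states have fugacity $O(1/E)$. By Mehler's formula, $n_{GC}$ is proportional to $\exp[-x^2\tanh(1/2T')]$, up to a uniform factor $1+O(1/E)$. After rescaling it becomes $a\,e^{-z\tilde x^2}$, with $z=E/T'$ and a free amplitude $a$. The parameter-dependent part of the squared error, suitably rescaled, therefore converges uniformly to

$$
a^2\sqrt{\frac\pi{2z}}-2a\int P\,e^{-z\tilde x^2}d\tilde x .
$$

After minimizing over $a$, we must maximize $G(z)=z^{1/4}\int Pe^{-z\tilde x^2}d\tilde x$.

Let an overbar denote an average over $r=z\tilde x^2$ with the normalized weight

$$
p_z(r)\propto r^{-1/2}e^{-r}(z-r)^{N-3/2},\qquad0<r<z .
$$

Then $zG'/G=\frac14-\overline r$. For $z'>z$ the ratio $p_{z'}/p_z$ increases with $r$, so $\overline r$ increases strictly with $z$, from $0$ to $\frac12$. There is thus a unique maximizer, which we call $z=N-\Delta_N$, and it satisfies $\overline r=\frac14$. Uniform convergence gives $E/T_{\rm fit}\to N-\Delta_N$.

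To bound $\Delta_N$, we integrate the derivative of $r^{k+1/2}e^{-r}(z-r)^{N-1/2}$ over $(0,z)$ for $k=0,1$. This gives

$$
\overline{r^2}=(z+N)\,\overline r-\frac z2,\qquad
\overline{r^3}=(z+N+1)\,\overline{r^2}-\frac{3z}2\,\overline r .
$$

At the maximizer these relations become

$$
\Delta_N=4\,\overline{r^2},\qquad
\big(2N+\tfrac52\big)\Delta_N=\tfrac32N+\Delta_N^2+4\,\overline{r^3}.\tag{27}
$$

For the upper bound, compare $p_z$ with the normalized density $p\propto r^{-1/2}e^{-2r}$, which has mean $1/4$ and second moment $3/16$. The ratio $p_z/p$ is log-concave, so Eq. (26) applies to $R=p_z/p-1$. It gives $\overline{r^2}<3/16$, and hence $\Delta_N<3/4$.

For the lower bound, the Cauchy–Schwarz inequality gives $4\,\overline{r^3}\ge\Delta_N^2$, so

$$
\big(2N+\tfrac52\big)\Delta_N-2\Delta_N^2\ge\tfrac32N .\tag{28}
$$

In particular $\Delta_N>3N/(4N+5)$, which completes the proof of Eq. (10).

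The limiting fitted temperature is closer to $T_B$ than to $T_G$ exactly when $\Delta_N>N/(2N-1)$. For $N\ge4$ this follows from the lower bound. For $N=3$, the left side of Eq. (28) is at most $4.38$ when $\Delta_3\le3/5$, while the right side is $4.5$. Hence $\Delta_3>3/5$, as required.

## VI. Concluding Remarks

We have shown that the ordering $T_{GC}<T_G<T_B$ holds in a 1D harmonic trap for every $N\ge3$, across the degenerate, crossover and classical regimes. The offset $T_G-T_{GC}$ is given by one bounded function of $N/T$, with limiting values $\hbar\omega/4$ and $3\hbar\omega/\pi^2$. The same ordering holds at large $N$ and fixed degeneracy for every spectrum obeying Eq. (8). We have not evaluated the constant $\epsilon_0$, so our proof does not decide whether Eq. (6) extends to the lowest excitation energies.

A measured density profile does not by itself select one entropy. Since $\int x^2n\,dx=E+N/2$ in both ensembles, matching the particle number and the mean-square radius returns exactly $T_{GC}$, which is closer to $T_G$. At high energy, a least-squares fit to the same profile returns a temperature closer to $T_B$. An experimental comparison of the two definitions must therefore specify how the temperature is extracted.

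## References

[1] J. Dunkel and S. Hilbert, Nat. Phys. **10**, 67 (2014); arXiv:1304.2066.

[2] P. Buonsante, R. Franzosi and A. Smerzi, Ann. Phys. **375**, 414 (2016); arXiv:1601.01509.

[3] K. J. Higginbotham and D. E. Sheehy, Physica A **536** (2019); arXiv:1703.03760.

[4] G. E. Andrews, *The Theory of Partitions* (Cambridge University Press, 1998).

[5] P. Erdős and J. Lehner, Duke Math. J. **8**, 335 (1941).

[6] G. Szekeres, Quart. J. Math. **2**, 85 (1951); **4**, 96 (1953).

[7] E. R. Canfield, Electron. J. Combin. **4**(2), R6 (1997); D. Romik, Eur. J. Combin. **26**, 1 (2005).

[8] H. A. Bethe, Phys. Rev. **50**, 332 (1936).

[9] J. Roccia and P. Leboeuf, *Level density of a Fermi gas and integer partitions: a Gumbel-like finite-size correction*, arXiv:1001.5365.

[10] K. Schönhammer and V. Meden, Am. J. Phys. **64**, 1168 (1996); arXiv:cond-mat/9606018.

[11] C. G. Darwin and R. H. Fowler, Phil. Mag. **44**, 450 (1922).

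[12] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).
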